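\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{\mathsf U}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Betti numbers of $\U(2,1)$ Higgs bundles]{Betti numbers of $\U(2,1)$ Higgs bundles\\ without singular Morse theory}
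\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Wentworth and Wilkin for the equivariant Poincar\'e series of the spaces of semistable $\U(2,1)$ and $\SU(2,1)$ Higgs bundles. We stratify the semistable locus itself, by the Harder--Narasimhan type of the rank $2$ summand. All singularities then lie in the open stratum, which retracts onto a space of Bradlow pairs, and the other strata are attached by the ordinary Thom isomorphism. The coprime and non-coprime cases are treated together. No gradient flow and no prior knowledge of the cohomology of pairs is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$, and $E_1,E_2$ are smooth hermitian bundles on $X$ of ranks $1,2$ and degrees $d_1,d_2$. A $\U(2,1)$ Higgs bundle consists of holomorphic structures on the $E_i$ and holomorphic maps $b:E_2\to E_1K$ and $c:E_1\to E_2K$. It is semistable if no subbundle of $E_2\oplus E_1$ invariant under $\Phi=\left(\begin{smallmatrix}0&c\\ b&0\end{smallmatrix}\right)$ has slope greater than $(d_1+d_2)/3$. We write $\G(V)$ for the unitary gauge group of a bundle $V$. Then $\G=\G(E_1)\times\G(E_2)$ acts on the space $\B^{ss}(d_1,d_2)$ of semistable Higgs bundles. Fixing the determinant $E_1\det E_2$ to be a holomorphic line bundle $\Lambda$ gives a subspace $\B^{ss}_\Lambda(d_1,d_2)$, preserved by the subgroup $\G_0\subset\G$ of elements of determinant one. The associated moduli spaces are $\M(d_1,d_2)$ and $\M_\Lambda(d_1,d_2)$.

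These spaces are empty unless the Toledo invariant $\tau=\tfrac23(2d_1-d_2)$ has $|\tau|\le 2g-2$, and dualizing changes the sign of $\tau$. So we assume from now on that
\[
0\leq\tau\leq 2g-2 .
\]
The answer involves the rank $2$ bundle $E=E_1^*E_2K$ and the numbers
\[
d=\deg E=d_2-2d_1+4g-4,\qquad \sigma=2g-2+\tfrac13(d_2-2d_1).
\]
Let $\C_\sigma(E)$ be the space of $\sigma$-semistable pairs on $E$ in Bradlow's sense \cite{Br} (see Section \ref{sec:reduction}), with moduli space $\N_\sigma(E)$. The sums below run over the integers $\ell$ with
\[
\tfrac13(d_1+d_2)<\ell\leq d_2-d_1+2g-2,
\]
and in them $m_1=d_2-d_1+2g-2-\ell$ and $m_2=d_1+2g-2-\ell$. Cohomology has rational coefficients, $J(X)$ is the Jacobian, and $S^mX$ is the symmetric product.

\begin{theorem}[$\U(2,1)$ Higgs bundles]\label{thm:U}
The series $P_t^{\G}(\B^{ss}(d_1,d_2))$ equals
\[
\frac{P_t(J(X))}{1-t^2}\Bigl(P_t^{\G(E)}(\C_\sigma(E))+\sum_\ell t^{2(g-1+2\ell-d_2)}P_t(S^{m_1}X)P_t(S^{m_2}X)\Bigr).
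\]
If $3\nmid d_1+d_2$, then $P_t(\M(d_1,d_2))=(1-t^2)P_t^{\G}(\B^{ss}(d_1,d_2))$ and $P_t^{\G(E)}(\C_\sigma(E))=P_t(\N_\sigma(E))$.
\end{theorem}

For fixed determinant we need the $3^{2g}$-fold cover $\widetilde S(m_1,m_2)$ of $S^{m_1}X\times S^{m_2}X$. Its points are the triples $(D_1,D_2,N)$ with $D_i\in S^{m_i}X$, $N\in\Pic^{d_1}X$ and $N^3\cong\Lambda(D_2-D_1)$.

\begin{theorem}[$\SU(2,1)$ Higgs bundles]\label{thm:SU}
We have
\[
P_t^{\G_0}(\B^{ss}_\Lambda(d_1,d_2))=P_t^{\G(E)}(\C_\sigma(E))+\sum_\ell t^{2(g-1+2\ell-d_2)}P_t(\widetilde S(m_1,m_2)).
\]
If $3\nmid d_1+d_2$, this is also $P_t(\M_\Lambda(d_1,d_2))$.
\end{theorem}

These are Theorems 1.1 and 1.2 of Wentworth and Wilkin \cite{WW}, with one correction. In the arXiv version of \cite{WW}, the non-coprime $\SU(2,1)$ formula (1.5) has an extra factor $P_t(J(X))/(1-t^2)$ in its first term. This is a misprint. The factor is absent from the coprime formula (1.6) and from the list of contributions in \S4.2 there. It would also force the first Betti number to be at least $4g$, whereas for $\tau=2g-2$ the cohomology is a quotient of $H^*(B\G_0)$ by \cite[Theorem 1.5]{WW}, and $\dim H^1(B\G_0)=2g$.

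The coprime case is due to Gothen \cite{Go02}, who applied Hitchin's Morse function \cite{Hi} to the moduli space, which is then smooth. To reach the singular case, Wentworth and Wilkin use the Yang--Mills--Higgs flow on the space of all Higgs bundles and remove the unstable strata one at a time. They meet seven families of critical sets, some with singular negative normal spaces. Their argument also draws on Gothen's calculation and on singular Morse theory for rank $2$ Higgs bundles \cite{DWWW} and for pairs \cite{WWp}.

The method here is to stay inside the semistable locus and filter it by the largest degree of a line subbundle of $E$. Where this degree is at most $\sigma$, semistability does not involve $b$, so scaling $b$ to zero retracts this open set onto $\C_\sigma(E)$. Along every other stratum the space is smooth, and each such stratum contributes one term of the sum. The only substantial result we quote is the description of the Harder--Narasimhan strata for rank $2$ bundles by Atiyah and Bott \cite{AB}.

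Several of the ideas have earlier sources. Hausel \cite{Ha} observed that for rank $2$ Higgs bundles the type of the underlying bundle gives the same stratification as Hitchin's circle action; see \cite{GZ} for rank $3$. Our strata retract onto Gothen's critical manifolds. They also occur at one step of \cite[\S3.3]{WW}, where they are handled using the flow and \cite{Go02}. The comparison of Higgs and Bradlow stability for $b=0$ is in both \cite{Go02} and \cite{WW}. The proof of perfection combines the Euler class argument of \cite[\S13]{AB} with the passage from equivariant to ordinary cohomology in \cite[\S5]{Ki}. What we add is that these ideas, applied to the semistable locus, give the whole result with no analysis of the singularities.

Section \ref{sec:strat} describes the strata, Section \ref{sec:perfect} proves that the stratification is perfect, and Section \ref{sec:betti} deduces the two theorems. Theorem \ref{thm:SU} needs one further fact, that $H^1(X,\ZZ/3)$ acts trivially on the cohomology of a cover of the space of pairs. For generic $\sigma$ this goes back to Gothen \cite{Go94,Go02}, and Section \ref{sec:gamma} gives a direct proof for every $\sigma$. We do not treat the results of \cite{WW} on the Torelli group.

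\section{Stratifications}\label{sec:strat}

We use Sobolev completions as in \cite[\S14]{AB}. Thus $\dbar$-operators are of class $L^2_1$, while Higgs fields and gauge transformations are of class $L^2_2$, and in particular continuous. The affine space of $\dbar$-operators on $V$ is denoted by $\A(V)$. Since $\sigma-d/2=\tau/4$ and $d-\sigma=2g-2-\tau$, the bounds on $\tau$ give
\begin{equation}\label{eq:bounds}
d/2\leq\sigma\leq d,\qquad d-\sigma\leq 2g-2 .
\end{equation}

\subsection{Reduction to the bundle $E$}\label{sec:reduction}
Tensoring by $E_1^*K$ does not affect semistability, and it turns $E_2\oplus E_1$ into $E\oplus K$, which has slope $\sigma$. So we work with
\[
\B(E)=\{(A,b,c): A\in\A(E),\ b\in H^0(E^*K^2),\ c\in H^0(E)\}
\]
and its open subset $\B^{ss}$ of semistable points. The subspace $b=0$ of $\B(E)$ is the space $\C(E)$ of holomorphic pairs. We have $\B^{ss}(d_1,d_2)=\A(E_1)\times\B^{ss}$ and $\G=\G(E_1)\times\G(E)$. As $B\G(E_1)\simeq J(X)\times BS^1$,
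\begin{equation}\label{eq:redU}
P_t^\G(\B^{ss}(d_1,d_2))=\frac{P_t(J(X))}{1-t^2}\,P_t^{\G(E)}(\B^{ss}).
\end{equation}

When the determinant is fixed, the $\dbar$-operator on $E_1$ is determined by the one on $E$ through
\begin{equation}\label{eq:cube}
E_1^3=\Lambda K^2(\det E)^* ,
\end{equation}
so $\B^{ss}_\Lambda(d_1,d_2)=\B^{ss}$. An element $(g_1,g_2)\in\G_0$ acts on $E$ by $g_1^{-1}g_2$, whose determinant is $g_1^{-3}$. Hence $\G_0\to\G(E)$ has kernel $\ZZ/3$, and its image $\G'(E)$ consists of the elements whose determinant has a continuous cube root. Equivalently, $\G'(E)$ is the kernel of the surjection
\[
\G(E)\lra\Gamma_3=H^1(X,\ZZ/3)
\]
that sends $h$ to the class of $\det h:X\to S^1$. A finite kernel is invisible in rational cohomology, so
\begin{equation}\label{eq:redSU}
P_t^{\G_0}(\B^{ss}_\Lambda(d_1,d_2))=P_t^{\G'(E)}(\B^{ss}).
\end{equation}
From here on, $G$ stands for either $\G(E)$ or $\G'(E)$.

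\begin{lemma}\label{lem:ss}
A point $(A,b,c)\in\B(E)$ is semistable if and only if
\begin{itemize}
\item[(B)] $b$ is nonzero on every line subbundle of $E$ of degree $>\sigma$, and
\item[(C)] $E/F$ has slope $\geq\sigma$ for every subbundle $0\subseteq F\subsetneq E$ containing $c$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximal destabilizing subbundle of an unstable Higgs bundle is unique. The automorphism $\diag(1,-1)$ of $E\oplus K$ conjugates $\Phi$ to $-\Phi$, and therefore preserves that subbundle. So it suffices to test subbundles $F$ and $F\oplus K$ with $F\subseteq E$. The first is invariant when $b|_F=0$, and $F=E$ never destabilizes because $d/2\le\sigma$. The second is invariant when $F$ contains $c$, and it destabilizes when $E/F$ has slope $<\sigma$.
\end{proof}

For $b=0$, conditions (B) and (C) are the definition of $\C_\sigma(E)$.

\subsection{The strata}
Let $\A_{\leq k}\subset\A(E)$ be the set of holomorphic structures with no line subbundle of degree $>k$, and let $\A_j=\A_{\le j}\setminus\A_{\le j-1}$. We use the following facts from \cite[\S\S7, 14, 15]{AB}. Each $\A_{\le k}$ is open. For $j>d/2$, the set $\A_j$ is a closed submanifold of $\A_{\le j}$. A point of $\A_j$ has a unique line subbundle $L$ of degree $j$, which depends continuously on the point. With $M=E/L$, the normal space to $\A_j$ is the quotient $H^1(L^*M)$ of $\Omega^{0,1}(\End E)$, of complex dimension
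\[
n_j=g-1+2j-d .
\]
We write $b_L$ for the restriction of $b$ to $L$, and $c_M$ for the image of $c$ in $M$. For integers $k\geq k_0=\lfloor\sigma\rfloor$ and $j>\sigma$, set
\[
\X_k=\{(A,b,c)\in\B^{ss}:A\in\A_{\leq k}\},\qquad \Y_j=\X_j\setminus\X_{j-1}.
\]

\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item[(i)] Scaling $b$ to zero is an equivariant deformation retraction of $\X_{k_0}$ onto $\C_\sigma(E)$.
\item[(ii)] If $j>\sigma$ and $A\in\A_j$, then \textup{(B)} is equivalent to $b_L\neq0$, and \textup{(C)} to $c_M\neq0$. In particular $\Y_j=\emptyset$ for $j>d$, so $\X_d=\B^{ss}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over $\A_{\le k_0}$ condition (B) is vacuous, and (C) does not involve $b$.

(ii) We have $\deg M=d-j<\sigma$. A line subbundle other than $L$ injects into $M$ as a sheaf, so (B) concerns only $L$. If $c_M=0$, then $F=L$ violates (C). If $c_M\neq0$, the only $F$ to test is the line subbundle generated by $c$. In that case $L$ injects into $E/F$, so $\deg E/F\geq j>\sigma$. Finally, $c_M\ne0$ requires $d-j\geq0$.
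\end{proof}

Let $\sigma<j\le d$. Fix a smooth orthogonal splitting $E=L\oplus M$ with $\deg L=j$, and let $T\subset G$ be the subgroup preserving it. Let $\Z_j\subset\Y_j$ be the set where both summands are holomorphic, $b|_M=0$, and $c$ lies in $M$.

\begin{lemma}\label{lem:retract}
The stratum $\Y_j$ retracts equivariantly onto $G\cdot\Z_j\cong G\times_T\Z_j$. With $m_1=d-j$ and $m_2=4g-4-j$,
\[
H^*_G(\Y_j)\cong H_T^*(\Z_j)\cong
\begin{cases}
H^*(S^{m_1}X\times S^{m_2}X)&\text{if }G=\G(E),\\
H^*(\widetilde S(m_1,m_2))&\text{if }G=\G'(E).
\end{cases}
\]
\end{lemma}

\begin{proof}
At any point of $\Y_j$, identify the quotient $M$ with the orthogonal complement of the destabilizing subbundle $L$. Write $\dbar_A=\left(\begin{smallmatrix}\dbar_L&a\\0&\dbar_M\end{smallmatrix}\right)$, $b=(b_L,b_M)$ and $c=(c_L,c_M)$. Holomorphicity of $b$ and $c$ reads
\[
\dbar b_L=0,\qquad \dbar c_M=0,\qquad \dbar b_M=b_La,\qquad \dbar c_L=-ac_M .
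\]
Multiplying $(a,b_M,c_L)$ by $s\in[0,1]$ preserves these equations, and by Lemma \ref{lem:strata}(ii) it preserves $\Y_j$. The group $G$ acts transitively on orthogonal splittings with $\deg L=j$, since smooth line bundles are classified by degree and the determinant can be adjusted by an automorphism of $L$. This gives the retraction.

A point of $\Z_j$ is a pair of holomorphic line bundles $M$ and $L^*K^2$, of degrees $m_1$ and $m_2$, with nonzero sections $c_M$ and $b_L$. So $T^\CC$ acts freely, and $H_T^*(\Z_j)=H^*(\Z_j/T^\CC)$. For $G=\G(E)$, the divisors $D_1,D_2$ of the two sections identify the quotient with $S^{m_1}X\times S^{m_2}X$. For $G=\G'(E)$ we get a $\Gamma_3$-cover of this product, whose points also record the isomorphism class of $E_1$. By \eqref{eq:cube}, that class is a cube root of $\Lambda(D_2-D_1)$, and $\Gamma_3$ permutes these roots simply transitively. Thus the cover is $\widetilde S(m_1,m_2)$.
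\end{proof}

The next section is devoted to the following statement.

\begin{theorem}[Perfect stratification]\label{thm:perfect}
For $\sigma<j\leq d$ and every $p$ there is a short exact sequence
\[
0\lra H_G^{p-2n_j}(\Y_j)\lra H^p_G(\X_j)\lra H^p_G(\X_{j-1})\lra0 .
\]
\end{theorem}

\section{Transversality and perfection}\label{sec:perfect}

\subsection{Normal directions}
Although $\B^{ss}$ may be singular, it is smooth along the strata $\Y_j$, and their normal directions come from $\A(E)$.

\begin{lemma}\label{lem:transverse}
Let $j>\sigma$. Near a point of $\Y_j$, the space $\B(E)$ is a manifold and its projection to $\A(E)$ is transverse to $\A_j$. The same holds for $\C(E)$ near a pair with $A\in\A_j$ and $c_M\neq0$.
\end{lemma}

\begin{proof}
The space $\B(E)$ is the zero set of $(A,b,c)\mapsto(\dbar_Ab,\dbar_Ac)$, a map with derivative
\[
\delta(\alpha,\dot b,\dot c)=(\dbar_A\dot b-b\alpha,\ \dbar_A\dot c+\alpha c).
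\]
Let $\End_LE$ be the bundle of endomorphisms preserving $L$. We claim that $\delta$ is onto even when $\alpha$ is restricted to $\Omega^{0,1}(\End_LE)$. Equivalently, the sheaf map $f(\alpha)=(-b\alpha,\alpha c)$ in the following diagram is onto on $H^1$:
\[
\begin{CD}
0@>>>M^*L@>>>\End_LE@>>>\mathcal O\oplus\mathcal O@>>>0\\
@. @VV{f'}V @VV{f}V @VV{f''}V @.\\
0@>>>M^*K^2\oplus L@>>>E^*K^2\oplus E@>>>L^*K^2\oplus M@>>>0.
\end{CD}
\]
Here $f'(\alpha)=(-b_L\alpha,\alpha c_M)$ and $f''(\alpha_L,\alpha_M)=(-b_L\alpha_L,\alpha_Mc_M)$.

On a curve, $H^1$ is right exact and vanishes on torsion sheaves. Since $b_L$ and $c_M$ are nonzero, $f''$ and the second component of $f'$ have torsion cokernels. Moreover $H^1(M^*K^2)=H^0(MK^*)^*=0$, because $\deg M<d-\sigma\le 2g-2$ by \eqref{eq:bounds}. So $f'$ and $f''$ are onto on $H^1$, and by right exactness so is $f$.

It follows that $\B(E)$ is a manifold near the point, with tangent space $\ker\delta$. The claim also shows that any $\alpha\in\Omega^{0,1}(\End E)$ becomes the first component of a vector in $\ker\delta$ after adding an element of $\Omega^{0,1}(\End_LE)$. This does not change its class in $H^1(L^*M)$, which proves transversality. For $\C(E)$, omit $b$ and the first summand of each term in the lower row.
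\end{proof}

Thus $\Y_j$ is a closed submanifold of a smooth invariant open subset of $\X_j$, and its normal bundle $\nu$ is pulled back from that of $\A_j$. Excision and the Thom isomorphism give the long exact sequence
\begin{equation}\label{eq:gysin}
\cdots\lra H_G^{p-2n_j}(\Y_j)\lra H_G^p(\X_j)\lra H_G^p(\X_{j-1})\lra\cdots .
\end{equation}

\subsection{Proof of Theorem \ref{thm:perfect}}
Let $z\in S^1$ act by $(A,b,c)\mapsto(A,zb,c)$, and put $\widehat G=G\times S^1$. This action preserves the strata and commutes with the retractions of Section \ref{sec:strat}. In particular \eqref{eq:gysin} also holds for $\widehat G$. Call a $\widehat G$-space $W$ \emph{formal} if $H^*_{\widehat G}(W)\to H_G^*(W)$ is onto. The space $\X_{k_0}$ is formal, because it retracts onto $\C_\sigma(E)$, where $S^1$ acts trivially.

Now consider the central circle $R=\{(\diag(z,1),z)\}$ in $T\times S^1$, where the matrix refers to $E=L\oplus M$. It acts trivially on $\Z_j$, since $\diag(z,1)$ multiplies $b_L$ by $z^{-1}$ and fixes $A$ and $c_M$. Also $T\times S^1=T\times R$. Hence
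\[
H^*_{\widehat G}(\Y_j)=H^*_T(\Z_j)\otimes H^*(BR)=H_G^*(\Y_j)[\xi],\qquad \deg\xi=2,
\]
and $\Y_j$ is formal. The circle $R$ acts on the fibers $H^1(L^*M)$ of $\nu|_{\Z_j}$ by $z^{-1}$. So the $\widehat G$-equivariant Euler class of $\nu$ is a polynomial in $\xi$ with leading term $\pm\xi^{n_j}$, and it is not a zero divisor. The first map of \eqref{eq:gysin}, followed by restriction to $\Y_j$, is multiplication by the Euler class. Therefore the top row of the following diagram is exact:
\begin{equation}\label{eq:ladder}
\begin{CD}
0@>>>H^{p-2n_j}_{\widehat G}(\Y_j)@>>>H^p_{\widehat G}(\X_j)@>>>H^p_{\widehat G}(\X_{j-1})@>>>0\\
@. @VVV @VVV @VVV @.\\
@. H^{p-2n_j}_G(\Y_j)@>>>H_G^p(\X_j)@>>>H_G^p(\X_{j-1}) @.
\end{CD}
\end{equation}

Assume inductively that $\X_{j-1}$ is formal. The right square shows that $H_G^p(\X_j)\to H_G^p(\X_{j-1})$ is onto for all $p$, so \eqref{eq:gysin} breaks into short exact sequences. The two outer vertical arrows are onto, hence so is the middle one. Thus $\X_j$ is formal, and the induction continues. \qed

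\section{The Poincar\'e series}\label{sec:betti}

By Theorem \ref{thm:perfect} and Lemma \ref{lem:strata},
\begin{equation}\label{eq:sum}
P_t^G(\B^{ss})=P_t^G(\C_\sigma(E))+\sum_{\sigma<j\leq d}t^{2n_j}P_t^G(\Y_j).
\end{equation}
Substitute $\ell=j+d_1-2g+2$. Then $n_j=g-1+2\ell-d_2$, while the range of summation and the integers $m_1,m_2$ of Lemma \ref{lem:retract} become those of the Introduction.

\subsection{Non-fixed determinant}

\begin{proof}[Proof of Theorem \ref{thm:U}]
The formula follows from \eqref{eq:redU}, Lemma \ref{lem:retract}, and \eqref{eq:sum} with $G=\G(E)$.

If $3\nmid d_1+d_2$, every semistable Higgs bundle is stable and so has only scalar automorphisms. Scalars act as the identity on $E$. Hence $\G(E)^\CC$ acts freely on $\B^{ss}$ and on its subset $\C_\sigma(E)$, and equivariant cohomology is the cohomology of the orbit space. The remaining statements follow, because $\N_\sigma(E)=\C_\sigma(E)/\G(E)^\CC$ and $\M(d_1,d_2)=\Pic^{d_1}X\times\B^{ss}/\G(E)^\CC$.
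\end{proof}

\begin{remark}
Kirwan surjectivity for $\U(2,1)$ is not needed here, but the same induction reduces it to Kirwan surjectivity for $\C_\sigma(E)$, the subject of \cite{WWp}. Take $G=\G(E)$, and replace the top row of \eqref{eq:ladder} by the sequence of $(\A_{\le j},\A_{\le j-1})$. By \cite{AB} this row is short exact and its middle term is a quotient of $H^*(BG)$. The left vertical arrow becomes $H^*(BT)\to H^*(S^{m_1}X\times S^{m_2}X)$, which is onto by \cite{Ma}. So if $H^*(BG)$ surjects onto $H_G^*(\X_{j-1})$, it surjects onto $H_G^*(\X_j)$.
\end{remark}

\subsection{Fixed determinant}

\begin{proof}[Proof of Theorem \ref{thm:SU}]
Use \eqref{eq:redSU}, Lemma \ref{lem:retract}, and \eqref{eq:sum} with $G=\G'(E)$. It remains to identify the first term. The $\Gamma_3$-invariant part of $H^*_{\G'(E)}(\C_\sigma(E))$ is $H^*_{\G(E)}(\C_\sigma(E))$, and by Proposition \ref{prop:gamma} below the invariant part is everything. If $3\nmid d_1+d_2$, then $\G'(E)^\CC$ acts freely on $\B^{ss}$ with quotient $\M_\Lambda(d_1,d_2)$.
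\end{proof}

\section{Action of $\Gamma_3$ on pairs}\label{sec:gamma}

For a $\G(E)$-space $W$, write $H'(W)=H^*_{\G'(E)}(W)$. The group $\Gamma_3=\G(E)/\G'(E)$ acts on $H'(W)$ by deck transformations.

\begin{proposition}\label{prop:gamma}
The action of $\Gamma_3$ on $H'(\C_\sigma(E))$ is trivial.
\end{proposition}

The idea is to represent a deck transformation by gauge transformations that fix the section $c$, and then to undo their effect on $A$ by a linear homotopy.

\begin{lemma}\label{lem:deck}
Let $W\subset\C(E)$ be $\G(E)$-invariant and let $\gamma\in\Gamma_3$. Let $x\mapsto h_x$ be a continuous map $W\to\G(E)$, equivariant for the conjugation action. Suppose that for each $x=(A,c)$ the element $h_x$ lies over $\gamma$ and fixes $c$, and that the segment from $(A,c)$ to $(h_x\cdot A,c)$ lies in $W$. Then $\gamma$ acts trivially on $H'(W)$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ be a universal free $\G(E)$-space. On $(W\times\mathbb E)/\G'(E)$, the deck transformation $\gamma$ is $[x,e]\mapsto[h_xx,h_xe]$. The segments give a homotopy from this map to $[x,e]\mapsto[x,h_xe]$. The latter is homotopic to the identity, since any two equivariant maps $W\times\mathbb E\to\mathbb E$ are equivariantly homotopic.
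\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
It suffices to treat a class $\gamma$ that is Poincar\'e dual to a simple closed curve, as these generate $\Gamma_3$. Represent $\gamma$ by a smooth map $u:X\to S^1$. Rational representations of a finite group are semisimple. So if $\gamma$ acts trivially on the outer terms of an equivariant exact sequence $V'\to V\to V''$, it acts trivially on $V$.

Suppose first that $\sigma=d/2$. Then $\C_\sigma(E)$ consists of all pairs with $A$ semistable, and it retracts onto the subset where $c=0$. There Lemma \ref{lem:deck} applies with $h_x=u^{-1}\,\mathrm{id}$. Indeed, the determinant has class $-2\gamma=\gamma$, and moving along the segment only tensors $E$ by line bundles.

Now let $\sigma>d/2$, and let $\Pc\subset\C(E)$ be defined by condition (C) alone. This is the open set where $c\neq0$ and $c$ has at most $d-\sigma$ zeros, counted with multiplicity. The multiplicity of a zero is the order of vanishing of $|c|$, so it does not depend on $A$.

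\medskip\noindent\emph{Step 1: $\gamma$ acts trivially on $H'(\Pc)$.}
Choose disjoint closed annuli $U_0,\dots,U_d$ parallel to the curve. Represent $\gamma$ by smooth maps $u_i:X\to S^1$ with $u_i-1$ supported in the interior of $U_i$. Let $W_i\subset\Pc$ be the invariant open set where $c$ has no zero on $U_i$. These sets cover $\Pc$, because $c$ has at most $d$ zeros.

For $x=(A,c)\in W_i$, define $h_x$ to be the identity outside $U_i$. Over $U_i$, let it be $1$ on the line spanned by $c$ and $u_i$ on the orthogonal line. Then $\det h_x=u_i$ and $h_xc=c$. So $c$ is holomorphic for both $A$ and $h_x\cdot A$, and hence all along the segment between them. The conditions defining the sets $W_0,\dots,W_d$ in $\C(E)$ involve only $c$. Therefore Lemma \ref{lem:deck} applies to every intersection of one or more of these sets, and Mayer--Vietoris completes the step.

\medskip\noindent\emph{Step 2: passing from $\Pc$ to $\C_\sigma(E)$.}
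Let $\Pc_k$ be the part of $\Pc$ over $\A_{\le k}$, so that $\Pc_{k_0}=\C_\sigma(E)$. By Lemma \ref{lem:strata}(ii), we have $\Pc_d=\Pc$, and for $j>\sigma$
\[
\Y'_j=\Pc_j\setminus\Pc_{j-1}=\{(A,c)\in\C(E):A\in\A_j,\ c_M\neq0\}.
\]
Scaling $(a,c_L)$ as in Lemma \ref{lem:retract} retracts $\Y_j'$ onto the set where $M=L^\perp$ is holomorphic and contains $c$. There Lemma \ref{lem:deck} applies with $h_x=\diag(u,1)$, since only $\dbar_L$ changes along the segment. So $\gamma$ acts trivially on $H'(\Y'_j)$.

By Lemma \ref{lem:transverse} and the Thom isomorphism, there is a $\Gamma_3$-equivariant exact sequence
\[
H'(\Pc_j)\lra H'(\Pc_{j-1})\lra H'(\Y'_j),
\]
in which the second map shifts degrees. Descending induction from $j=d$ shows that $\gamma$ acts trivially on $H'(\Pc_{k_0})$.
\end{proof}

\end{document}
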